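\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\kl}{\mathfrak{k}}
\newcommand{\nome}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On Radical Isogenies of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A radical isogeny formula extends a cyclic chain of $N$-isogenies of elliptic
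curves by one step, using a single $N$th root. When $N$ is even, the sign of
the root decides whether a chain over a finite field stays horizontal.
Castryck, Decru, Houben and Vercauteren conjectured a relation between
consecutive radicands that fixes this sign, and proved it for $N\le14$. We
prove it for every even~$N$, and deduce a sign rule for ordinary as well as
supersingular curves. We also prove a closed radical isogeny formula for every
$N\ge3$; Decru had conjectured formulas of this kind for odd~$N$. Apart from
the root extraction, our formula can be evaluated deterministically in
$\widetilde O(\sqrt N)$ field operations, where the conjectured ones
take~$O(N)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview}

The oldest chain of isogenies is the arithmetic--geometric mean iteration of
Lagrange and Gauss. Each step is a $2$-isogeny of elliptic curves and requires
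one square root, and the iteration gives the intended answer only if the sign
of each root is chosen correctly. Iterations of a few higher orders are also
known, such as the cubic one of the Borweins~\cite{BB87,BB91}.

Here is the corresponding step in degree~$5$. The point $P=(0,0)$ has order~$5$
on the curve $E\colon y^2+(1-b)xy-by=x^3-bx^2$. If $\alpha^5=b$, then
\begin{subequations}
\label{eq:five}
\begin{align}
x'&=5\alpha^4+(b-3)\alpha^3+(b+2)\alpha^2+(2b-1)\alpha-2b,\\
y'&=5\alpha^4+(b-3)\alpha^3+(b^2-10b+1)\alpha^2+(13b-b^2)\alpha-b^2-11b
\end{align}
\end{subequations}
are the coordinates of a point $P'$ of order~$5$ on V\'elu's model of
$E'=E/\langle P\rangle$, and $E\to E'\to E'/\langle P'\rangle$ is cyclic of
degree~$25$. The step can now be repeated, with no search for torsion points.

Equations~\eqref{eq:five} are due to Castryck, Decru and
Vercauteren~\cite{CDV}, who introduced such \emph{radical isogeny formulas} to
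speed up isogeny-based cryptography. They showed that a formula exists in each
degree~$N$, the radicand being a Tate self-pairing, and computed one for each
$N\le13$. With Houben~\cite{CDHV} they extended the range, one degree at a
time, to the prime powers up to~$37$. Decru~\cite{Decru} then found closed
expressions for all odd~$N$, taking $O(N)$ field operations, whose correctness
he left as a conjecture. On the conceptual side, Pribani\'c~\cite{Pribanic}
recast the subject in terms of modular curves. Robert~\cite{RobertTate}
identified the fibres of an isogeny with the torsors defined by the Tate
pairing, and he has also approached preimages and radical isogenies through
cubical arithmetic~\cite{RobertCubical}.

For even~$N$ the old question of the sign returns. On the supersingular curves
over~$\F_p$ used in the protocol CSURF~\cite{CSURF}, the radicand has two
$N$th roots in~$\F_p$, and only one of them keeps the chain on the surface of
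the isogeny volcano. The right choice was determined for $N=2$
in~\cite{CSURF}, and for $N=4$ by Onuki and Moriya~\cite{OM}. Castryck, Decru,
Houben and Vercauteren~\cite{CDHV} reduced the general case to a conjecture on
radicands modulo squares, which they proved for $N\le14$.

In this article we prove their conjecture for all even~$N$
(Theorem~\ref{thm:square}). The resulting sign rule
(Theorem~\ref{thm:walk}) does not require the curves to be supersingular. We
also prove a closed radical isogeny formula, the same for odd and even~$N$, on
any Weierstrass model (Theorem~\ref{thm:formula}), and evaluate it in
$\widetilde O(\sqrt N)$ operations (Theorem~\ref{thm:fast}). Thus the
capability that Decru obtained conjecturally is now available unconditionally,
in all degrees, and at a lower asymptotic cost. Our formula is derived
independently of his expressions, and we do not compare the two term by term.

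\subsection{Detailed overview}
\label{subsec:detailed}

Let $P$ be a point of order $N$ on~$E$, let
$\varphi\colon E\to E'=E/\langle P\rangle$ be the quotient map, and let
$\hat\varphi$ be its dual. The points sought are those $P'$ for which
$\hat\varphi(P')=P$. If $N\ge4$, the pair $(E,P)$ has a unique Tate normal form
\begin{equation}
\label{eq:tate}
y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0).
\end{equation}
The radicand used in~\cite{CDV,CDHV} is $\rho=f_{N,P}(-P)$, where $f_{N,P}$ is
the function with divisor $N(P)-N(O)$ and leading term $(x/y)^{-N}$ at~$O$.
The point $P'$ is rational in $b$, $c$ and $\alpha=\rho^{1/N}$, and the Tate
normal form of $(E',P')$ has its own radicand~$\rho'$.

Suppose that $N$ is even. Of the four points $H$ with $2H=P$, exactly two are
sent by $\varphi$ to $\frac N2P'$. Their $x$-coordinates are the roots of a
monic quadratic, whose discriminant we call~$D$. The conjecture
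of~\cite{CDHV} is that, in the function field of $X_1(N)$ over~$\Q$ extended
by~$\alpha$,
\begin{equation}
\label{eq:conj}
\rho'\equiv\pm\,\alpha\,b\,D\qquad\text{modulo nonzero squares}.
\end{equation}
The sign depends on which of the roots $\pm\alpha$ is used to label~$P'$.

In \S\ref{sec:prelims} we rescale the radical, replacing $\alpha$ by
$\beta=\alpha/b$. Over~$\C$, this $\beta$ is the square of a Klein form, and
that fact is used throughout. In \S\ref{sec:formula} we split the
$\wp$-function of~$E'$ into eigenfunctions for translation by
$\ker\hat\varphi$, and evaluate each at~$P'$. The splitting is the method of
Lagrange resolvents, which Abel and Jacobi applied to the division of elliptic
functions, and the eigenfunctions are derivatives of the functions of the
second kind studied by Hermite and Kronecker. Their values at~$P'$ involve only
powers of~$\beta$, the multiples of~$P$, and the slopes of the chords
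through~$P$.

In \S\ref{sec:squares} we prove~\eqref{eq:conj} by writing down a square root
in terms of Klein forms. With our labelling the sign is always~$+$. In
\S\ref{sec:walks} we derive the sign rule over finite fields, and in
\S\ref{sec:fast} the $\widetilde O(\sqrt N)$ algorithm. Finally,
\S\ref{sec:real} returns to real curves, where the positive root gives an
iteration of order~$N$ for the real period. The classical identities that we
need are collected in the Appendix.

\section{Preliminaries: V\'elu's Isogeny and the Radicand}
\label{sec:prelims}

Throughout, $N\ge3$, and $k$ is a field whose characteristic does not
divide~$2N$. A \emph{pair} $(E,P)$ over~$k$ is an elliptic curve
\[
E\colon\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
together with a point $P\in E(k)$ of exact order~$N$. We write $jP=(x_j,y_j)$
for $1\le j\le N-1$, and put
\[
Y=2y+a_1x+a_3,\quad b_2=a_1^2+4a_2,\quad b_4=a_1a_3+2a_4,\quad b_6=a_3^2+4a_6 .
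\]
A point is determined by $x$ and~$Y$. V\'elu's isogeny~\cite{Velu}
$\varphi\colon E\to E'$ is given by
\[
x(\varphi Q)=x(Q)+\sum_{j=1}^{N-1}\bigl(x(Q+jP)-x_j\bigr),
\]
and likewise for~$y$. The curve $E'$ has coefficients $a_1$, $a_2$, $a_3$,
$a_4-5v$ and $a_6-b_2v-7w$, where
\begin{equation}
\label{eq:velu}
2v=\sum_{j=1}^{N-1}(6x_j^2+b_2x_j+b_4),\qquad
2w=\sum_{j=1}^{N-1}(10x_j^3+2b_2x_j^2+3b_4x_j+b_6).
\end{equation}

\begin{definition}
A \emph{successor} of $P$ is a point $P'\in E'(\bar k)$ with
$\hat\varphi(P')=P$.
\end{definition}

There are $N$ successors. Each has exact order~$N$, since $NP'=\varphi(P)=O$
and $\hat\varphi(P')$ has order~$N$. If $P_0=P,P_1,\dots,P_{n-1}$ are
consecutive successors and $Q\in E(\bar k)$ maps to~$P_{n-1}$, then
$N^{n-1}Q=P$. So $Q$ has order~$N^n$, and the composite of the $n$ isogenies
is cyclic.

\begin{definition}
\label{def:data}
For $1\le j\le N-2$, let $\lambda_j$ be the slope of the line through $P$
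and~$jP$ (the tangent, if $j=1$). Define
\begin{gather*}
r_1=Y(P),\qquad r_j=(x_1-x_j)\,r_{j-1}\quad(2\le j\le N-1),\\
s=\lambda_1+\dots+\lambda_{N-2}-a_1,\qquad
d_j=N(\lambda_1+\dots+\lambda_j)-js\quad(1\le j\le N-2).
\end{gather*}
The \emph{radicand} of $(E,P)$ is $R=1/(r_1r_{N-2})$.
\end{definition}

Here $r_1,\dots,r_{N-2}$ are nonzero and $r_{N-1}=0$. In terms of division
polynomials, $r_j=\psi_{j+1}(P)/\psi_j(P)$. A change of Weierstrass
coordinates multiplies $R$ by a $2N$th power.

Over~$\C$, the equation of $E$ determines a lattice~$L$ such that
$x+b_2/12=\wp(z;L)$ and $Y=\wp'(z;L)$. If $u\in\C$ represents~$P$, then $E'$
corresponds in the same way to $L'=L+\Z u$. The isogenies $\varphi$ and
$\hat\varphi$ are induced by $z\mapsto z$ and $z\mapsto Nz$. Hence the
successors of $P$ are the points $u/N\in\C/L'$, where $u$ runs over the
representatives of~$P$, taken modulo~$NL'$.

To pass from $\C$ to other fields we use two universal rings. Let $\Spec A$ be
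the scheme that classifies pairs over $\Z[1/2N]$. It is finite \'etale over the
scheme of nonsingular Weierstrass equations, which is an open subscheme of
affine $5$-space. The curve $E'$, the maps $\varphi,\hat\varphi$ and the
quantities of Definition~\ref{def:data} are defined over~$A$, and $R$ is a
unit. Put $B=A[\beta]/(\beta^N-R)$. Both $A$ and $B$ are smooth over
$\Z[1/2N]$. In particular they are normal, and their complex points are
Zariski dense. A pair over~$k$, together with an $N$th root $\beta$ of its
radicand, is given by a homomorphism $B\to k(\beta)$.

\section{Radical Isogeny Formulas in Every Degree}
\label{sec:formula}

Let $L,u,L'$ be as above. The quasi-period map $\eta$, the pairing
$\langle\cdot,\cdot\rangle$ and the Klein form~$\kl$ of $L$ are defined in the
Appendix. For $w\in\C\setminus L$, let
\[
F_w(z)=\frac{\sigma(z+w)}{\sigma(z)\,\sigma(w)}\,e^{-\eta(w)z}.
\]
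Its poles are simple and lie on~$L$, and its residue at $0$ is~$1$.
By~\eqref{eq:sigma}, for $l\in L$,
\[
F_{w+l}=F_w,\qquad F_w(z+l)=e^{\langle l,w\rangle}F_w(z).
\]
The character $\chi(l)=e^{\langle l,u\rangle}$ of~$L$ has exact order~$N$, by
Legendre's relation. It is trivial on $NL'=NL+\Z Nu$, which has index $N$
in~$L$. So its kernel is~$NL'$.

\begin{lemma}
\label{lem:resolvent}
With $S=\sum_{j=1}^{N-1}\wp(ju;L)$, one has
\[
\wp(z/N;L')=N\wp(z;L)-S-N\sum_{j=1}^{N-1}F_{ju}'(z).
\]
\end{lemma}
\begin{proof}
Both sides are periodic under $NL'$ and holomorphic off~$L$. At $l\in L$ the
principal part of the right side is $N\sum_{j=0}^{N-1}\chi(l)^j/(z-l)^2$. This
is $N^2/(z-l)^2$ if $l\in NL'$, and zero otherwise. So the two sides differ by
a constant.

To find it, replace $z$ by $z+l$ and sum over $l\in L/NL'$. On the right the
terms $F'_{ju}$ cancel, leaving $N^2\wp(z;L)-NS$. On the left, substitute
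V\'elu's formula $\wp(z;L')=\sum_{j=0}^{N-1}\wp(z+ju;L)-S$. The points
$l/N+ju$ run once over $\frac1NL/L$, so by~\eqref{eq:mult} the left side also
sums to $N^2\wp(z;L)-NS$.
\end{proof}

\begin{theorem}
\label{thm:formula}
Let $(E,P)$ be a pair over~$k$. For each $\beta\in\bar k$ with $\beta^N=R$,
the equations
\begin{subequations}
\label{eq:main}
\begin{align}
x(P'_\beta)&=Nx_1-\sum_{j=1}^{N-1}x_j+\frac N\beta
 +\sum_{j=1}^{N-2}d_jr_j\beta^j,\label{eq:mainx}\\
Y(P'_\beta)&=N^2r_1+\frac{N(2s+Na_1)}{\beta}
 +\sum_{j=1}^{N-2}\bigl(d_j^2r_j+N^2r_{j+1}\bigr)\beta^j\label{eq:mainy}
\end{align}
\end{subequations}
define a point $P'_\beta$ of~$E'$. The map $\beta\mapsto P'_\beta$ is a
bijection from the $N$th roots of~$R$ to the successors of~$P$. Moreover,
$f_{N,P}(-P)=(-r_1)^NR$.
\end{theorem}
\begin{remark*}
The bijection commutes with the Galois action, so $P'_\beta$ is $k$-rational if
and only if $\beta\in k$. In Tate normal form $r_1=-b$, and the last statement
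says that $\alpha=b\beta$ is an $N$th root of~$\rho$.
\end{remark*}
\begin{proof}
First let $k=\C$. Fix a representative $u$ of~$P$, and put
\[
\beta=\kl(u)^2=\sigma(u)^2e^{-u\eta(u)}.
\]
We show that $\beta^N=R$ and that \eqref{eq:main} gives the successor~$u/N$.

By~\eqref{eq:diff}, $F_u(u)=-r_1\beta$, and for $2\le j\le N-2$,
\[
\frac{F_{ju}(u)}{F_{(j-1)u}(u)}
=\frac{\sigma((j+1)u)\,\sigma((j-1)u)}{\sigma(ju)^2}\,e^{-u\eta(u)}
=(x_1-x_j)\beta .
\]
Hence $F_{ju}(u)=-r_j\beta^j$ for $1\le j\le N-2$. On the other hand,
\[
F_{(N-2)u}(u)=F_{-2u}(u)=\frac{e^{2u\eta(u)}}{\sigma(2u)}
=-\frac1{r_1\beta^2}.
\]
Comparing the two values gives $\beta^N=R$. The function $(-F_{-u})^N$ is
elliptic and has the divisor and leading term of~$f_{N,P}$, since $x/y\sim-z$.
As $F_{-u}(-u)=-F_u(u)=r_1\beta$, we get $f_{N,P}(-P)=(-r_1)^NR$.

Next we compute derivatives. The function $Z(z)=\zeta(z)-\eta(z)$ is odd and
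$L$-periodic. By~\eqref{eq:zeta},
\[
Z((j+1)u)-Z(ju)-Z(u)=\lambda_j+\tfrac12a_1\qquad(1\le j\le N-2).
\]
The sum of all these equations is $-NZ(u)=s+\frac12Na_1$. The sum of the
first~$j$ then gives $N\bigl(Z((j+1)u)-Z(u)\bigr)=d_j$. Now
\[
(F_w'/F_w)(z)=Z(z+w)-Z(z),\qquad (F_w'/F_w)'(z)=\wp(z)-\wp(z+w).
\]
Therefore, for $1\le j\le N-2$,
\[
-NF'_{ju}(u)=d_jr_j\beta^j,\qquad
-N^2F''_{ju}(u)=\bigl(d_j^2+N^2(x_1-x_{j+1})\bigr)r_j\beta^j .
\]
For $j=N-1$, write $F_{-u}(z)=\sigma(z-u)G(z)$. Then $G(u)=-1/\beta$ and
$G'(u)=Z(u)/\beta$. Since $\sigma(z)=z+O(z^5)$,
\[
-NF'_{-u}(u)=N/\beta,\qquad -N^2F''_{-u}(u)=N(2s+Na_1)/\beta .
\]
Evaluating Lemma~\ref{lem:resolvent} and its derivative at $z=u$ now
gives~\eqref{eq:main}; the terms $b_2/12$ cancel. By~\eqref{eq:klein},
replacing $u$ by $u+l$ multiplies $\beta$ by~$\chi(l)$. Since $\chi$ has
kernel~$NL'$, roots and successors correspond bijectively.

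For general~$k$, regard the right sides of~\eqref{eq:main} as elements of~$B$.
They satisfy the equation of~$E'$, and the point they define is sent to $P$
by~$\hat\varphi$, because this is so at every complex point. The formula for
$f_{N,P}(-P)$ holds in $A$ for the same reason. We obtain a morphism
$\Spec B\to\hat\varphi^{-1}(P)$ of finite \'etale $A$-schemes. It is bijective
over each complex point, and every connected component of $\Spec A$ has such a
point. So it is an isomorphism, and the theorem follows by specialization.
\end{proof}

Table~\ref{tab:small} shows the first cases. Its row $N=5$ is the known
formula in~\eqref{eq:five}, and \eqref{eq:mainy} likewise reproduces the
$y$-coordinate given there.

\begin{table}
\caption{Equation~\eqref{eq:mainx} for the Tate normal form~\eqref{eq:tate},
written in terms of $\alpha=b\beta$, where $\alpha^N=\rho$.}
\label{tab:small}
\begin{center}
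{\small
\begin{tabular}{clcl}
\hline\noalign{\smallskip}
$N$ & relation & $\rho$ & $x(P'_\beta)$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$4$ & $c=0$ & $-b$ & $-b-\alpha+2\alpha^2-4\alpha^3$\\[3pt]
$5$ & $c=b$ & $b$ &
$-2b+(2b-1)\alpha+(b+2)\alpha^2+(b-3)\alpha^3+5\alpha^4$\\[3pt]
$6$ & $b=c^2+c$ & $-b^2/c$ &
$-2b-c+(3c-1)\alpha+2\alpha^2-3\alpha^3+\frac{4\alpha^4-6\alpha^5}{c+1}$\\[3pt]
$7$ & $c=e^2-e$, & $b^3/c^2$ &
$-2b-2c+(3e^2-2e-2)\alpha+(e^2-3e+4)\alpha^2$\\
 & $b=ec$ & &
$\quad{}+\frac{2e^2-6e+1}{e}\alpha^3+\frac{2e^2+e+1}{e^2}\alpha^4
+\frac{e^2-3e-3}{e^2}\alpha^5+\frac{7}{e^2}\alpha^6$\\
\noalign{\smallskip}\hline
\end{tabular}
}
\end{center}
\end{table}

\section{Radicands Modulo Squares}
\label{sec:squares}

In this section and the next, $N=2M\ge4$ is even and $T=MP$. Let
$P'=P'_\beta$, and choose $Q\in E(\bar k)$ with $\varphi(Q)=P'$. Then $NQ=P$,
so $H=MQ$ is a half of~$P$. The halves of $P$ that $\varphi$ sends to $MP'$ are
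$H$ and~$H+T$, and the discriminant of \S\ref{subsec:detailed} is
\[
D=\bigl(x(H)-x(H+T)\bigr)^2\in k(\beta).
\]
It is nonzero, because $2H=P\ne T$. In the universal case the two points form
a finite \'etale subscheme of $E$ over~$B$, so $D$ is a unit of~$B$.

\begin{theorem}
\label{thm:square}
Let $N\ge4$ be even, let $(E,P)$ be a pair over~$k$, and let $\beta^N=R$. If
$R'$ is the radicand of $(E',P'_\beta)$, then $\beta R'D$ is a nonzero square
in~$k(\beta)$.
\end{theorem}
\begin{remark*}
For $N=4$ this can be seen directly. In Tate normal form, $b=-\alpha^4$,
$\beta=-\alpha^{-3}$ and $D=\alpha^4(1+4\alpha^2)$. One finds
$x(P')-x(2P')=-\alpha(1+4\alpha^2)$, whence $\beta R'D=Y(P')^{-2}$.
\end{remark*}
\begin{proof}
It suffices to show that the unit $\beta R'D$ is a square in~$B$. We show that
it is a square over~$\C$, and then remove a possible constant factor.

\emph{Step 1: uniformization.} Let $\mathcal U$ be the connected complex
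manifold of tuples $(a_1,a_2,a_3,\omega_1,\omega_2)$ with $\omega_2\neq0$ and
$\operatorname{Im}(\omega_1/\omega_2)>0$. Such a tuple determines a Weierstrass
equation with lattice $L=\Z\omega_1+\Z\omega_2$, the point $P$ represented by
$u=\omega_1/N$, and the root $\beta=\kl(u;L)^2$. This defines a map
$\mathcal U\to(\Spec B)(\C)$. It is a local biholomorphism, since both spaces
are unramified over the space of Weierstrass equations. By the proof of
Theorem~\ref{thm:formula},
\[
L'=\Z\,\frac{\omega_1}N+\Z\omega_2,\qquad
P'=\frac{\omega_1}{N^2},\qquad H=\frac{\omega_1}{2N},\qquad
T=\frac{\omega_1}2 .
\]
The map is surjective, because the point $Q$ has order~$N^2$ and therefore
equals $\omega_1/N^2$ for a suitable oriented basis of~$L$. Hence
$(\Spec B)(\C)$ is connected. So $B\otimes\C$ is a domain, and $B$ is a normal
domain.

\emph{Step 2: a square root over $\C$.} Applied to $(E',P')$, the proof of
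Theorem~\ref{thm:formula} gives $R'=\kl(u/N;L')^{2N}$. So the holomorphic
function
\begin{equation}
\label{eq:h}
h=\kl(u;L)\cdot\kl(u/N;L')^N\cdot
\bigl(\wp(u/2;L)-\wp(u/2+T;L)\bigr)
\end{equation}
on $\mathcal U$ satisfies $h^2=\beta R'D$. Two tuples with the same image have
the same $L$, $L'$, $T$ and~$P'$. Their values of $u$ therefore differ by an
element of~$NL'$, say
\[
l=m\omega_1+Nn\omega_2,\qquad m,n\in\Z .
\]
We use~\eqref{eq:klein} to follow the three factors of~\eqref{eq:h} as $u$ is
replaced by $u+l$.
\begin{enumerate}
\item Since $N$ is even, $l\in2L$ if and only if $m$ is even. Also
$\langle l,u\rangle=\pm2\pi{\rm i}n$. The first factor is multiplied by
$(-1)^{m+n}$.
\item For the lattice $L'$, the pairing of $l/N$ with $u/N$ is
$\pm2\pi{\rm i}n/N$. The second factor is multiplied by
$(\pm e^{\pm\pi{\rm i}n/N})^N=(-1)^n$.
\item Since $l/2\equiv mT\pmod L$, the third factor is multiplied by~$(-1)^m$.
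\end{enumerate}
The signs cancel, so $h$ descends to a holomorphic function on $(\Spec B)(\C)$.
The \'etale double cover obtained by adjoining $\sqrt{\beta R'D}$ is thus
disconnected in the complex topology. It is then disconnected as a variety
over~$\C$, and so over~$\overline\Q$. That is, $h\in B\otimes\overline\Q$.

\emph{Step 3: the constant.} Since $h^2\in B$ and $B\otimes\overline\Q$ is a
domain, $\operatorname{Gal}(\overline\Q/\Q)$ acts on $h$ through a character of
order at most~$2$. Hence
\[
\beta R'D=\kappa\,h_0^2,\qquad \kappa\in\Q^\times,\quad h_0\in B\otimes\Q .
\]
Restrict to $a_1=a_2=a_3=0$, $\omega_1=2\pi{\rm i}\tau$, $\omega_2=2\pi{\rm i}$,
and expand in $t=e^{2\pi{\rm i}\tau/N^2}$. By \eqref{eq:wpq}
and~\eqref{eq:kq}, each of $a_4,a_6,x_1,y_1,\beta$ has rational coefficients.
This gives a homomorphism $B\otimes\Q\to\Q(\!(t)\!)$. The nomes of $L$ and $L'$
are $t^{N^2}$ and~$t^N$, so \eqref{eq:kq} yields
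\[
\beta=t^{1-N}(1+O(t)),\qquad R'=t^{1-N}(1+O(t)).
\]
By~\eqref{eq:wpq}, $\wp(H)=\frac1{12}+t^M+O(t^{M+1})$ and
$\wp(H+T)=\frac1{12}+O(t^{M(N-1)})$. So $D=t^N(1+O(t))$. The leading
coefficient of $\beta R'D$ is therefore~$1$, and $\kappa$ is a square in~$\Q$.
Thus $\beta R'D$ has a square root in the fraction field of~$B$. Since $B$ is
normal, the root lies in~$B$.
\end{proof}

\begin{corollary}
\label{cor:conj}
The conjecture~\eqref{eq:conj} holds for every even $N\ge4$. If $P'$ is given
by~\eqref{eq:main} with $\beta=\alpha/b$, the sign is~$+$.
\end{corollary}
\begin{proof}
Take for $k$ the function field of $X_1(N)$ over~$\Q$. Since $N$ is even, the
last statement of Theorem~\ref{thm:formula} shows that $\rho'\equiv R'$ modulo
squares. Also $\beta\equiv\alpha b$. So $\rho'\equiv\alpha bD$. By Step~1, the
only roots of unity in $k(\alpha)$ are~$\pm1$. The only other successor defined
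over $k(\alpha)$ is therefore $P'_{-\beta}$, and for it the sign is~$-$.
\end{proof}

\section{Horizontal Walks over Finite Fields}
\label{sec:walks}

Let $k=\F_q$, and suppose that the even integer $N=2M\ge4$ satisfies
\begin{equation}
\label{eq:gcd}
\gcd\bigl(N,\tfrac{q-1}2\bigr)=1 .
\end{equation}
Then $q\equiv3\pmod4$, so $-1$ is not a square, and the $N$th roots of unity in
$\F_q$ are~$\pm1$. Fix $\mu$ with $\mu N\equiv1\pmod{\frac{q-1}2}$. A nonzero
square $R$ has exactly two $N$th roots in~$\F_q$, namely the square $R^\mu$ and
the nonsquare~$-R^\mu$.

\begin{definition}
A pair $(E,P)$ over $\F_q$ is \emph{horizontal} if all $2$-torsion points of
both $E$ and $E/\langle P\rangle$ are $\F_q$-rational. Its \emph{type} is
$\varepsilon=0$ if $P\in2E(\F_q)$, and $\varepsilon=1$ otherwise.
\end{definition}

\begin{theorem}
\label{thm:walk}
Assume~\eqref{eq:gcd}, and let $(E,P)$ be a horizontal pair of
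type~$\varepsilon$. Then $R$ is a square, and exactly one successor of $P$
gives a horizontal pair over~$\F_q$. It is $P'_\beta$ with
\[
\beta=(-1)^\varepsilon R^\mu,
\]
and the new pair again has type~$\varepsilon$. If $T\in2E(\F_q)$, which is
automatic when $4\mid N$, then $\varepsilon\equiv\#E(\F_q)/(2N)\pmod2$.
\end{theorem}
\begin{remark*}
The sign is therefore the same at every step of a walk, and no quadratic
character has to be evaluated along the way.
\end{remark*}
\begin{proof}
Let $\varpi,\varpi'$ be the Frobenius endomorphisms of $E,E'$. By hypothesis
$\varpi=1+2\theta$ and $\varpi'=1+2\theta'$ for endomorphisms $\theta,\theta'$,
and $\theta'\varphi=\varphi\theta$. So $\theta P\in\langle P\rangle$, and
$2\theta P=O$. Every half $H$ of $P$ satisfies $\varpi H=H+\theta P$. Hence
\begin{equation}
\label{eq:type}
\theta P=\varepsilon T,\qquad \varpi H=H+\varepsilon T .
\end{equation}

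We first construct a horizontal successor. The endomorphism
$\vartheta=\theta-\varepsilon M$ kills~$P$, so $\vartheta=\xi\varphi$ for some
$\xi\colon E'\to E$. Then $\vartheta'=\theta'-\varepsilon M$
equals~$\varphi\xi$, and its degree is divisible by~$N$. Put
$\nu=1+\varepsilon N$, so that $\varpi'=\nu+2\vartheta'$. Taking degrees gives
$q=\nu^2+2\nu\tr\vartheta'+4\deg\vartheta'$, whence
\begin{equation}
\label{eq:trace}
\tr\vartheta'\equiv\tfrac{q-1}2\pmod N .
\end{equation}
The dual $\hat\xi\hat\varphi$ of $\vartheta'$ kills $C=\ker\hat\varphi$. So
$\vartheta'$ acts on $C$ as multiplication by $\tr\vartheta'$, which is
bijective by \eqref{eq:gcd} and~\eqref{eq:trace}. The successors of $P$ form a
coset of~$C$, and $\vartheta'$ maps this coset into~$C$, because
$\hat\varphi\vartheta'=\vartheta\hat\varphi$. Hence some successor $P'$
satisfies $\vartheta'P'=O$. It is rational, since $\varpi'P'=\nu P'=P'$. Also
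$\theta'P'=\varepsilon MP'$, so $\theta'$ descends to $E'/\langle P'\rangle$,
whose $2$-torsion is therefore rational. Thus $(E',P')$ is horizontal, of
type~$\varepsilon$.

Since $P$ has a rational successor, $R$ is an $N$th power in~$\F_q$. We have
shown that the radicand of \emph{every} horizontal pair is a square.

Now let $(E',P'_\beta)$ be any horizontal pair over~$\F_q$, so that
$\beta\in\F_q$ and $R'$ is a square. By~\eqref{eq:type}, Frobenius multiplies
$x(H)-x(H+T)$ by~$(-1)^\varepsilon$. So $D$ is a square if and only if
$\varepsilon=0$. By Theorem~\ref{thm:square} the same is true of~$\beta$. This
forces $\beta=(-1)^\varepsilon R^\mu$, and proves uniqueness.

Finally, $\tr\vartheta'$ is odd by~\eqref{eq:trace}, so
\[
\tfrac14\#E(\F_q)=\deg\theta'
=\deg\vartheta'+\varepsilon M\tr\vartheta'+\varepsilon M^2
\equiv\varepsilon M(1+M)\pmod{2M}.
\]
The condition $T\in2E(\F_q)$ says that $\theta T=\varepsilon MT$ is zero, i.e.,
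that $\varepsilon M$ is even. In that case the right side is congruent
to~$\varepsilon M$, and the last assertion follows.
\end{proof}

A supersingular curve over~$\F_p$, with $p\equiv7\pmod8$, is said to lie on
the surface if $(\varpi-1)/2$ is an endomorphism, i.e., if its $2$-torsion is
rational. In the notation of \S\ref{subsec:detailed}, the rule for CSURF is as
follows.

\begin{corollary}
Let $N\ge4$ be even, and let $p\equiv-1\pmod{\lcm(8,2N)}$ be prime. Let $(E,P)$
be a supersingular pair over $\F_p$ in Tate normal form, with $E$ and
$E/\langle P\rangle$ on the surface and $T\in2E(\F_p)$. Then, with the
labelling of Corollary~\ref{cor:conj}, the unique root of $\rho$ in $\F_p$ for
which the next curve is also on the surface is
\[
\alpha=(-1)^{(p+1)/2N}\,b^{(p-1)/2}\,\rho^{\mu}.
\]
\end{corollary}
\begin{proof}
Here $(p-1)/2\equiv-1\pmod N$ and $\#E(\F_p)=p+1$, so
Theorem~\ref{thm:walk} applies. Now use $\alpha=b\beta$, $\rho=b^NR$, and
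$b^{N\mu}=b^{(p-1)/2}\,b$.
\end{proof}

\section{The Radical Step: Computation in Square-Root Time}
\label{sec:fast}

We return to arbitrary $N\ge3$. Summed term by term, \eqref{eq:main} costs
$O(N)$ operations. Bernstein, De~Feo, Leroux and Smith~\cite{BDLS} showed that
an isogeny can be evaluated in $\widetilde O(\sqrt N)$ operations, by taking
baby steps and giant steps in its kernel. The sums in~\eqref{eq:main} are not
symmetric in the kernel points, since each term depends on all the earlier
ones. We therefore combine their idea with the method of matrix factorials of
the Chudnovskys~\cite{CC}; for the $q$-analogue of that method, see Bostan and
Yurkevich~\cite{BY}.

Let $\mathsf M(n)=O(n\log n\log\log n)$ be the usual bound for the cost of
multiplying polynomials of degree~$n$. A polynomial of degree $O(n)$ can be
evaluated at $O(n)$ points in $O(\mathsf M(n)\log n)$
operations~\cite[Ch.~10]{GG}.

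\begin{lemma}
\label{lem:factorial}
Let $\mathbf A$ be a square matrix of bounded size, whose entries are
polynomials in $k[x,y]$ of bounded degree. For $1\le m\le n\le N-1$, the
product $\mathbf A(nP)\cdots\mathbf A((m+1)P)\,\mathbf A(mP)$ can be computed
in $O(\mathsf M(\sqrt N)\log N)$ operations in~$k$.
\end{lemma}
\begin{proof}
Let $h=\lceil\sqrt N\rceil$, and let $d$ bound the total degrees of the
entries. By the addition law, for $1\le j\le h$ and $Q\ne O,\pm jP$,
\[
\mathbf A(Q+jP)=\mathbf A_j(Q)\big/\bigl(x(Q)-x_j\bigr)^{3d},
\]
where $\mathbf A_j$ has entries of bounded degree in the coordinate ring
$k[x]\oplus k[x]y$ of~$E$. Each $\mathbf A_j$ is obtained from $jP$ in $O(1)$
operations. Balanced product trees give
$\mathbf B=\mathbf A_h\cdots\mathbf A_1$ and
$\gamma(x)=\prod_{j=1}^h(x-x_j)^{3d}$, of degree $O(h)$, in
$O(\mathsf M(h)\log h)$ operations. If $h<i<N-h$, then $iP\ne O,\pm jP$ for
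all $j\le h$, and so
\[
\mathbf A((i+h)P)\cdots\mathbf A((i+1)P)=\mathbf B(iP)/\gamma(x_i).
\]
After removing $O(h)$ indices at each end, the range $[m,n]$ splits into $O(h)$
consecutive blocks of this form. Their base points $iP$ are in arithmetic
progression, and are found with $O(h)$ group operations. All the block products
then follow from a bounded number of multipoint evaluations. The factors at the
two ends are computed one at a time, and it remains to multiply $O(h)$ constant
matrices.
\end{proof}

\begin{theorem}
\label{thm:fast}
Given a pair $(E,P)$ over~$k$, the curve $E'$ and the radicand $R$ can be
computed deterministically in $O(\mathsf M(\sqrt N)\log N)$ operations in~$k$.
Given also a root $\beta\in k$ of~$R$, so can the successor~$P'_\beta$.
\end{theorem}
\begin{remark*}
The bound is asymptotic. We make no claim about the degree at which this method
overtakes direct summation in practice.
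\end{remark*}
\begin{proof}
Apply the lemma to
\[
\begin{pmatrix}1&0\\x^e&1\end{pmatrix}\quad(e=1,2,3),\qquad
\begin{pmatrix}x-x_1&0\\y-y_1&x-x_1\end{pmatrix},
\]
over the ranges $[1,N-1]$ and $[2,N-2]$ respectively. The first three products
give the power sums of the~$x_j$, and hence $E'$ by~\eqref{eq:velu}. The last
gives $\Pi=\prod_{j=2}^{N-2}(x_j-x_1)\neq0$ and
$\Pi\sum_{j=2}^{N-2}\lambda_j$, and hence $R$ and~$s$.

Next put $g_j=r_j\beta^j$ and $\Sigma_e(j)=\sum_{i=1}^jd_i^eg_i$, and let
$\mathbf v_j$ be the column vector with entries
$g_j,d_jg_j,d_j^2g_j,\Sigma_0(j),\Sigma_1(j),\Sigma_2(j)$. For
$2\le j\le N-2$,
\[
g_j=\beta(x_1-x_j)\,g_{j-1},\qquad
d_j=d_{j-1}+N\,\frac{y_j-y_1}{x_j-x_1}-s .
\]
Therefore $(x_j-x_1)\mathbf v_j=\mathbf A(jP)\mathbf v_{j-1}$, for a $6\times6$
matrix $\mathbf A$ that is independent of~$j$ and has entries of degree at
most~$2$. One more application of the lemma, followed by division by~$\Pi$,
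gives~$\mathbf v_{N-2}$. With $\Sigma_e=\Sigma_e(N-2)$, equations
\eqref{eq:main} read
\[
x(P'_\beta)=Nx_1-\sum_{j=1}^{N-1}x_j+\frac N\beta+\Sigma_1,\qquad
Y(P'_\beta)=\frac{N(2s+Na_1)+N^2\Sigma_0}{\beta}+\Sigma_2 .\qedhere
\]
\end{proof}

\begin{corollary}
Let $(E,P)$ be a pair over~$\F_q$. Suppose either that $\gcd(N,q-1)=1$, or that
the hypotheses of Theorem~\ref{thm:walk} hold. Then the first $n$ steps of the
unique chain of rational successors, respectively of horizontal successors, can
be computed deterministically in
$O\bigl(n(\mathsf M(\sqrt N)\log N+\log q)\bigr)$ operations in~$\F_q$.
\end{corollary}
\begin{proof}
In either case $\beta$ is obtained from $R$ by one exponentiation and a sign
that is the same at every step. In the second case, the type is the parity of
$\varepsilon$ in~\eqref{eq:type}; if it is not given, the sign can be found at
the first step by trying both roots. Indeed, $D$ has quadratic character
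$(-1)^\varepsilon$ for either root, so by Theorem~\ref{thm:square} only the
horizontal successor has a square radicand.
\end{proof}

\section{Real Periods and Iterations of Order $N$}
\label{sec:real}

The rule of taking the root that is a square has a counterpart over~$\R$, as it
does for the arithmetic--geometric mean. Let $E$ be real, with lattice
$L=\Omega(\Z+\Z\tau)$, where $\Omega$ is the least positive real period and
$\operatorname{Im}\tau>0$. Then $\nome=e^{2\pi{\rm i}\tau}$ is real and
$|\nome|<1$.

\begin{proposition}
Let $P$ be the point represented by $\Omega/N$. Starting from $(E,P)$, one can
iterate \eqref{eq:velu} and~\eqref{eq:main} with a positive root $\beta_n$ at
each step $n\ge0$, and
\[
N^{2n}\beta_n=\Bigl(\frac\Omega\pi\sin\frac\pi N\Bigr)^{2}
\Bigl(1+O\bigl(|\nome|^{N^n}\bigr)\Bigr)\qquad(n\to\infty).
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:kreal}, $\kl(\Omega/N;L)$ is real and nonzero, so its square is the
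positive root~$\beta_0$. The corresponding successor is $\Omega/N^2$, on the
curve with lattice $(\Omega/N)(\Z+\Z N\tau)$. This is the same situation with
$(\Omega,\nome)$ replaced by $(\Omega/N,\nome^N)$. Iterate, and
apply~\eqref{eq:kreal} at the $n$th step.
\end{proof}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix. Weierstrass Functions and Klein Forms}

The following facts are classical; see~\cite{Lang}, and for Klein
forms~\cite[Ch.~2]{KL}. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of
a lattice~$L$. Extend the quasi-period map $\eta(l)=\zeta(z+l)-\zeta(z)$ from
$L$ to $\C$ by $\R$-linearity, and put
$\langle z,w\rangle=\eta(z)w-\eta(w)z$. This pairing is alternating and
$\R$-bilinear. By Legendre's relation, its value on a basis of $L$
is~$\pm2\pi{\rm i}$.

For $l\in L$, let $\epsilon(l)=1$ if $l\in2L$, and $\epsilon(l)=-1$ otherwise.
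Then
\begin{equation}
\label{eq:sigma}
\sigma(z+l)=\epsilon(l)\,e^{\eta(l)(z+l/2)}\sigma(z).
\end{equation}
It follows that the Klein form $\kl(z)=\kl(z;L)=\sigma(z)e^{-z\eta(z)/2}$
satisfies
\begin{equation}
\label{eq:klein}
\kl(z+l)=\epsilon(l)\,e^{\langle l,z\rangle/2}\,\kl(z).
\end{equation}
The addition and multiplication formulas that we use are
\begin{gather}
\wp(w)-\wp(z)=\frac{\sigma(z+w)\sigma(z-w)}{\sigma(z)^2\sigma(w)^2},\qquad
\wp'(z)=-\frac{\sigma(2z)}{\sigma(z)^4},\label{eq:diff}\\
\zeta(z+w)-\zeta(z)-\zeta(w)=\frac12\,\frac{\wp'(z)-\wp'(w)}{\wp(z)-\wp(w)},
\label{eq:zeta}\\
\sum_{w\in\frac1NL/L}\wp(z+w)=N^2\wp(Nz),\label{eq:mult}
\end{gather}
where \eqref{eq:zeta} is read as a limit if $z=w$.

Let $\nome=e^{2\pi{\rm i}\tau}$ and $0<a<1$. For $L=2\pi{\rm i}(\Z\tau+\Z)$,
the invariants $g_2,g_3$ lie in $\Q[[\nome]]$, and
\begin{gather}
\wp(z)=\frac1{12}+\sum_{n\in\Z}\frac{\nome^ne^z}{(1-\nome^ne^z)^2}
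-2\sum_{n\ge1}\frac{\nome^n}{(1-\nome^n)^2},\label{eq:wpq}\\
\kl(2\pi{\rm i}a\tau)^2=\nome^{a^2-a}(1-\nome^a)^2
\prod_{n\ge1}\frac{(1-\nome^{n+a})^2(1-\nome^{n-a})^2}{(1-\nome^n)^4}.
\label{eq:kq}
\end{gather}
For $L=\Omega(\Z+\Z\tau)$,
\begin{equation}
\label{eq:kreal}
\kl(a\Omega)=\frac\Omega\pi\,\sin\pi a\,
\prod_{n\ge1}\frac{1-2\nome^n\cos2\pi a+\nome^{2n}}{(1-\nome^n)^2}.
\end{equation}

\end{document}
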